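\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\SA}{\mathsf A}
\newcommand{\SB}{\mathsf B}
\newcommand{\SD}{\mathsf D}
\newcommand{\SL}{\mathsf L}
\newcommand{\ST}{\mathsf T}
\newcommand{\SQ}{\mathsf Q}
\newcommand{\SY}{\mathsf Y}
\newcommand{\SV}{\mathsf V}
\newcommand{\SU}{\mathsf U}
\newcommand{\SE}{\mathsf E}
\newcommand{\SF}{\mathsf F}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\Z}{\mathbb Z}

\title{One-determinant form factors for all powers of local exponentials\\ in the lattice sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

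\begin{document}
\maketitle

\begin{abstract}
Grosjean, Maillet and Niccoli expressed the local form factors of the cyclic lattice sine-Gordon model as sums of determinants. For the exponential $\su_n$ of the momentum they obtained a single determinant. We construct a separation of variables (SOV) in which $\su_n$ is the product of the separate variables. The form factors of every power $\su_n^k$ are then given by one determinant, that of the scalar product with its column index shifted by $k/2$. This holds for chains of both parities and for general cyclic representations. In the representations of Grosjean, Maillet and Niccoli we also find the dependence on the site explicitly, and we treat all powers of Oota's second operator and, on odd chains, of the exponential of the mid-point field. Finally, on odd chains we prove that the on-site field exponential $\sv_n$ is diagonal in no separate basis. A one-determinant formula for $\sv_n$ itself is not obtained.
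\end{abstract}

\tableofcontents

\section{Introduction}

Correlation functions of an integrable chain can be expanded over the matrix elements of local operators between transfer matrix eigenstates. Such expansions are practical when each matrix element is a single determinant, as for the spin operators of the XXZ chain \cite{KMT}. The lattice sine-Gordon model \cite{IK} in cyclic representations has in general no reference state. Its spectrum was obtained in \cite{NT,Nic} by Sklyanin's SOV method \cite{Skl}.

The form factors of this model were studied by Grosjean, Maillet and Niccoli \cite{GMN}. They wrote the scalar products as determinants $\det\Phi_{a,b}$, whose entries are sums of products of Baxter functions over the spectrum of one separate variable. Extending Oota's reconstruction \cite{Oota}, they expressed the form factors of all local operators as sums of determinants. For $\su_n=e^{i\beta\Pi_n/2}$, and for a second operator $\alpha_{0,n}$, the sum reduces to one determinant with a modified column. For a general power $\su_n^k$ the number of terms grows with the length of the chain. The same scheme was carried over to the Bazhanov--Stroganov and chiral Potts models in \cite{GMN2}.

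Two questions are raised at the end of \cite{GMN}. Is there a SOV representation in which local exponentials are products of separate variables? Do the exponentials of the field have one-determinant form factors?

We answer the first question positively for the exponentials of the momentum. The separate variables that we use are those of the Kramers--Wannier dual chain, for which $\su_1$ is a twist of the boundary condition. Up to a constant factor and a selection rule on the charge, this gives
\begin{equation}\label{intro}
\langle t|\su_1^k|t'\rangle=\det\big(\Phi_{a,b+k/2}^{(t,t')}\big)\qquad\text{for every }k
\end{equation}
(Theorem \ref{thmFF}). The formula holds for arbitrary central values of the Weyl generators, under one explicit condition which the homogeneous chain with real coupling satisfies. The spectrum may be degenerate. In the setting of \cite{GMN}, Theorem \ref{thmsite} extends (\ref{intro}) to all sites, with explicit prefactors, and to all powers of $\alpha_{0,n}$. On odd chains it also covers all powers of the exponential of the field placed at the mid-points of the lattice.

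For the on-site exponential $\sv_n=e^{-i\beta\phi_n}$ on an odd chain, the answer to the first question is negative (Theorem \ref{thmno}). The second question remains open for this operator.

Section 2 fixes the notation and recalls the SOV basis. Section 3 introduces the dual chain and reconstructs $\su_1$. The form factors are computed in Section 4, and Section 5 deals with $\sv_n$. Section 6 compares the results with earlier work.

\section{The sine-Gordon model}

\subsection{Definitions}

Let $N\ge2$, let $p\ge3$ be odd and let $q$ be a primitive $p$-th root of unity. We write
\[
r=q^{(p+1)/2},\qquad s(x)=x-x^{-1},\qquad [N]=N-\mathtt e_N,
\]
where $\mathtt e_N$ is $1$ for even $N$ and $0$ for odd $N$. Thus $r^2=q$ and $r^p=1$. Sites are numbered modulo $N$, and $\be_n$ denotes the $n$-th unit vector. The space of states $\mathcal H$ has a basis $|\bk\rangle$, $\bk\in\Z_p^N$, with
\[
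\su_n|\bk\rangle=u_nq^{k_n}|\bk\rangle,\qquad \sv_n|\bk\rangle=v_n|\bk+\be_n\rangle,\qquad \su_n\sv_n=q\sv_n\su_n .
\]
With $\ell_n=\lambda/(i\xi_n)$, the Lax and monodromy matrices are
\begin{gather}
\SL_n(\lambda)=\begin{pmatrix}\su_n(\gamma_n\sv_n+\gamma_n^{-1}\sv_n^{-1})&\ell_n\sv_n+\ell_n^{-1}\sv_n^{-1}\\ \ell_n\sv_n^{-1}+\ell_n^{-1}\sv_n&\su_n^{-1}(\gamma_n^{-1}\sv_n+\gamma_n\sv_n^{-1})\end{pmatrix},\label{Lax}\\
\mathsf M(\lambda)=\begin{pmatrix}\SA&\SB\\ \mathsf C&\SD\end{pmatrix}=\kappa\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix}\SL_N(\lambda)\cdots\SL_1(\lambda).\notag
\end{gather}
Rows and columns are labelled by $\pm$, and $\ST=\SA+\SD$ is the transfer matrix. A \emph{chain} is a choice of non-zero complex numbers $\kappa,\tau,\gamma_n,\xi_n,u_n,v_n$. The notation of \cite{GMN} is recovered with $\gamma_n=q^{-1/2}\kappa_n$ and $\kappa=\prod_n\kappa_n$. The form factors there concern the \emph{special} chains, those with $u_n=v_n=\tau=1$.

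We use the following standard consequences of the Yang--Baxter relation \cite{IK,NT}. Each of $\SA,\SB,\mathsf C,\SD,\ST$ is a commuting family, and
\begin{gather}
s(\lambda/\mu)\SA(\lambda)\SB(\mu)=s(\lambda/q\mu)\SB(\mu)\SA(\lambda)+s(q)\SB(\lambda)\SA(\mu),\label{AB}\\
\SA(\lambda)\SD(\lambda/q)-\SB(\lambda)\mathsf C(\lambda/q)=\Delta(\lambda)\equiv(-1)^N\kappa^2\prod_ns(\lambda/\mu_{n,+})s(\lambda/\mu_{n,-}),\label{qdet}
\end{gather}
with $\mu_{n,+}=iq\gamma_n\xi_n$ and $\mu_{n,-}=i\xi_n/\gamma_n$.

The powers of $\lambda$ in $\SB$ are $[N],[N]-2,\dots,-[N]$. Those in $\ST$ are $[N]-1,[N]-3,\dots,1-[N]$, together with $\pm N$ when $N$ is even. In that case the coefficients of $\lambda^{\pm N}$ are functions of the charge $\Theta=\prod_n\sv_n^{(-1)^n}$, which commutes with $\SA,\SD$ and satisfies $\SB\Theta=q\Theta\SB$. The \emph{sector} $m\in\Z_p$ is the eigenspace $\Theta=q^m\prod_nv_n^{(-1)^n}$. For odd $N$ there is one sector, $\mathcal H$ itself, and all labels $m$ and selection rules below are to be omitted.

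\subsection{Cyclic representations}

Put $\Lambda=\lambda^p$. Let $\mathcal M(\Lambda)$ be the numerical matrix, with entries $\mathcal A,\mathcal B,\mathcal C,\mathcal D$, obtained from $\mathsf M$ by replacing $\kappa,\tau,\gamma_n,\ell_n,\su_n,\sv_n$ by their $p$-th powers. Tarasov's theorem (\cite{Ta}; see \cite[Proposition 2.1]{GMN}) states that
\begin{equation}\label{av}
\prod_{j\in\Z_p}\mathsf M_{\sigma\sigma'}(q^j\lambda)=\mathcal M_{\sigma\sigma'}(\Lambda).
\end{equation}
A direct computation gives $\det\mathcal M(\Lambda)=\prod_j\Delta(q^j\lambda)$. We call a chain \emph{regular} if $\mathcal B$ has $2[N]$ distinct non-zero roots $\pm Z_1,\dots,\pm Z_{[N]}$ and $\det\mathcal M$ vanishes at none of them.

For a special chain define
\begin{equation}\label{ad}
a(\lambda)=\kappa\prod_n(-\ell_n^{-1})(1-\lambda/\mu_{n,+})(1-\lambda/\mu_{n,-}),\qquad d(\lambda)=q^Na(-q\lambda).
\end{equation}
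Then $\Delta(\lambda)=a(\lambda)d(\lambda/q)$, $\mathcal A=\mathcal D$, $\mathcal B=\mathcal C$, and
\begin{equation}\label{ApmB}
\mathcal A\pm\mathcal B=\kappa^p\prod_n\big(\gamma_n^p+\gamma_n^{-p}\pm(\ell_n^p+\ell_n^{-p})\big),\quad
\mathcal A-\mathcal B=\prod_ja(q^j\lambda),\quad \mathcal A+\mathcal B=\prod_jd(q^j\lambda).
\end{equation}

\textbf{Remark 1.} A homogeneous special chain with real $\kappa_n$ is regular. Indeed $c=\gamma^p+\gamma^{-p}$ is real and non-zero. The roots of $\mathcal B$ are given by $\ell^p+\ell^{-p}=ic\tan(\pi j/N)$ with $0\le j<N$, $2j\ne N$. They are distinct, and $\mathcal A\neq0$ there. Regularity is an open algebraic condition, so it holds for almost all chains and for almost all special chains.

\subsection{SOV-representations of the Yang--Baxter algebra}

Consider a regular chain and choose $\eta_a$ with $\eta_a^p=Z_a$. We call $\{q^h\eta_a\}_{h\in\Z_p}$ the $a$-th \emph{string}. For $\bh\in\Z_p^{[N]}$ we put $\zeta_a=q^{h_a}\eta_a$ and $|\bh|=\sum_ah_a$. On each string choose numbers $a(\zeta)$ whose product is $\mathcal A(Z_a)$, and set $d(\zeta)=\Delta(q\zeta)/a(q\zeta)$. All these numbers are non-zero. For a special chain we always take the functions (\ref{ad}).

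The next lemma is the SOV basis of \cite{GIPS,NT}. We include a proof because we need it under the sole assumption of regularity.

\begin{lemma}\label{lemSOV}
There are covectors $\langle\bh|$ and a constant $c\neq0$ such that
\[
\langle\bh|\SB(\lambda)=c\prod_as(\lambda/\zeta_a)\langle\bh|,\qquad
\langle\bh|\SA(\zeta_a)=a(\zeta_a)\langle\bh-\be_a|,\qquad
\langle\bh|\SD(\zeta_a)=d(\zeta_a)\langle\bh+\be_a| .
\]
Their restrictions to any sector form a basis of its dual.
\end{lemma}

\begin{proof}
Take one common left eigenvector of the $\SB(\lambda)$. By (\ref{av}) its eigenvalue is $c\prod_as(\lambda/\zeta_a)$ for some $\bh$, and we call it $\langle\bh|$. By (\ref{AB}), acting with $\SA(\zeta_a)$ replaces $\zeta_a$ by $\zeta_a/q$ in the eigenvalue. Use the second formula to define the other covectors. This is consistent, and they are non-zero, because the $\SA(\lambda)$ commute and their product along the $a$-th string is $\mathcal A(Z_a)$. The third formula follows from (\ref{qdet}).

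For odd $N$ we have $p^N$ eigencovectors with distinct eigenvalues, hence a basis. For even $N$ the same is true of the $\langle\bh|\Theta^j$, $j\in\Z_p$. So the $p^{N-1}$ covectors $\langle\bh|$ span the dual of each sector, which has dimension $p^{N-1}$.
\end{proof}

\section{SOV-representation of local operators}

\subsection{The dual chain}

Choose $x_n,y_n$ with $x_ny_n=\gamma_n$ and $x_n/y_n=1/(i\xi_n)$. Then (\ref{Lax}) reads
\begin{equation}\label{Ising}
(\SL_n)_{\sigma\sigma'}=\sum_{\epsilon=\pm1}\su_n^{(\sigma+\sigma')/2}\,\sv_n^\epsilon\;x_n^{\epsilon\sigma}\,y_n^{\epsilon\sigma'}\,\lambda^{\epsilon(\sigma-\sigma')/2}.
\end{equation}
The duality exchanges the roles of $\sigma$ and $\epsilon$. Fix square roots $u_n^{1/2}$ and put $\su_n^{1/2}|\bk\rangle=u_n^{1/2}r^{k_n}|\bk\rangle$. Set $w_1=1$ and $w_n=v_n/w_{n-1}$ for $2\le n\le N$. On a space $\tilde{\mathcal H}$ with basis $|\mathbf j\rangle$, $\mathbf j\in\Z_p^N$, define
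\[
\tilde\sv_n|\mathbf j\rangle=\big(u_n^{1/2}u_{n+1}^{1/2}\tau^{\delta_{nN}}r^{j_n}\big)^{-1}|\mathbf j\rangle,\qquad
\sw_n|\mathbf j\rangle=w_n|\mathbf j+\be_n\rangle,\qquad\tilde\su_n=\sw_n^2 .
\]
Then $\sw_n\tilde\sv_n=r\tilde\sv_n\sw_n$, so $(\tilde\su_n,\tilde\sv_n)$ is a cyclic Weyl pair. The \emph{dual chain} is built from these pairs with the parameters
\begin{equation}\label{dualpar}
\tilde x_n=\frac1{ry_{n+1}},\qquad\tilde y_n=\frac1{rx_n},\qquad\tilde\tau=\frac{v_1}{w_Nw_1},\qquad\tilde\kappa=\kappa .
\end{equation}
Objects attached to it carry a tilde. Define $J:\mathcal H\to\tilde{\mathcal H}$ by $J|\bk\rangle=|\mathbf j\rangle$ with $j_n=k_n+k_{n+1}$.

\begin{proposition}\label{propdual}
For every integer $m$,
\begin{equation}\label{dual}
J\,\su_1^{-m}\,\ST(\lambda)\,\su_1^{m}=\big(q^{-m}\tilde\SA(\lambda)+q^m\tilde\SD(\lambda)\big)J .
\end{equation}
Moreover $\tilde\Delta=\Delta$. For a special chain, with $u_n^{1/2}=1$, the dual chain is special and $\tilde{\mathcal M}=\mathcal M$.
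\end{proposition}

\begin{proof}
Give $\SL_n$ the indices $(\sigma_{n+1},\sigma_n)$ and insert (\ref{Ising}) in the trace:
\[
\ST=\kappa\sum_{\sigma,\epsilon}\prod_n\Big(\su_n^{1/2}\su_{n+1}^{1/2}\tau^{\delta_{nN}}\,x_n^{\epsilon_n}y_{n+1}^{\epsilon_{n+1}}\lambda^{(\epsilon_n-\epsilon_{n+1})/2}\Big)^{\sigma_{n+1}}\prod_n\sv_n^{\epsilon_n}.
\]
Conjugation by $\su_1^{-m}$ multiplies each term by $q^{-m\epsilon_1}$. By construction,
\[
J\su_n^{1/2}\su_{n+1}^{1/2}\tau^{\delta_{nN}}=\tilde\sv_n^{-1}J,\qquad J\sv_n=\tilde\tau^{\delta_{n1}}\sw_{n-1}\sw_nJ .
\]
On the other hand, moving $\tilde\sv_n$ to the left in (\ref{Ising}) gives
\[
(\tilde\SL_n)_{\epsilon_{n+1}\epsilon_n}=\sum_{\sigma=\pm1}\Big(\tilde\sv_n^{-1}x_n^{\epsilon_n}y_{n+1}^{\epsilon_{n+1}}\lambda^{(\epsilon_n-\epsilon_{n+1})/2}\Big)^{\sigma}\,\sw_n^{\epsilon_n+\epsilon_{n+1}} .
\]
Summing over the $\sigma_n$ at fixed $\epsilon$ therefore gives (\ref{dual}).

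Since $\mu_{n,+}=qy_n^2$ and $\mu_{n,-}=x_n^{-2}$, the map (\ref{dualpar}) permutes the $\mu_{n,\pm}$. Hence $\tilde\Delta=\Delta$. Finally, the $n$-th factor in the first formula of (\ref{ApmB}) equals
\[
(x_n^{-p}\pm\Lambda x_n^p)(y_n^{-p}\pm y_n^p/\Lambda).
\]
Its dual is $(x_n^{-p}\pm\Lambda x_n^p)(y_{n+1}^{-p}\pm y_{n+1}^p/\Lambda)$, and the two products over $n$ agree.
\end{proof}

\subsection{Inverse problem solution}

In this subsection and in Section 4, the strings and the coefficients $a,d$ are those of the dual chain. For a special chain they coincide with the original ones, by Proposition \ref{propdual}.

\begin{theorem}\label{thmrec}
Suppose that the dual chain is regular. If $N$ is odd, the $\eta_a$ can be chosen so that $\prod_a\eta_a=\tau u_1\prod_n\xi_n$, and we choose them so. Then $\mathcal H^*$ has a basis $\langle\bh;m|$, with $\langle\bh;m|$ vanishing outside the sector $m$, such that
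\begin{align}
\langle\bh;m|\ST(\zeta_a)&=a(\zeta_a)\langle\bh-\be_a;m|+d(\zeta_a)\langle\bh+\be_a;m|,\label{sepT}\\
\langle\bh;m|\su_1&=u_1\,q^{|\bh|}\,\langle\bh;m-1| .\label{sepu}
\end{align}
\end{theorem}

\begin{proof}
Let $\langle\bh|$ be the covectors of Lemma \ref{lemSOV} for the dual chain.

If $N$ is odd, $J$ is bijective and we take the basis $\langle\bh|J$. Formula (\ref{sepT}) is (\ref{dual}) with $m=0$. The coefficients of $\lambda^{\pm N}$ in $\tilde\SB$ are
\[
\kappa\tilde\tau\Big(\tilde\SV\prod_n\tilde x_n/\tilde y_n\Big)^{\pm1},\qquad \tilde\SV=\tilde\sv_1\tilde\sv_2^{-1}\cdots\tilde\sv_N .
\]
Here $\tilde\SV J=J(\tau\su_1)^{-1}$ and $\prod_n\tilde y_n/\tilde x_n=\prod_ni\xi_n$. Comparing the ratio of the two coefficients with Lemma \ref{lemSOV}, we find that $(\tau\su_1\prod_n\xi_n)^2$ acts on $\langle\bh|J$ as $\prod_a\zeta_a^2$. So the stated normalization is reached by multiplying $\eta_1$ by a $2p$-th root of unity. With it, $(\su_1/u_1)^2$ acts as $q^{2|\bh|}$. As $(\su_1/u_1)^p=1$ and $p$ is odd, (\ref{sepu}) follows.

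If $N$ is even, $J$ vanishes outside the sector $0$. Its image is spanned by the $|\mathbf j\rangle$ with $\sum_n(-1)^nj_n=0$, and this is a sector of the dual chain. Hence the $\langle\bh|J$ form a basis of the dual of the sector $0$. The operator $\su_1$ maps the sector $m$ onto the sector $m+1$, so the covectors
\[
\langle\bh;m|=q^{m|\bh|}\,\langle\bh|J\,(\su_1/u_1)^{-m}
\]
form a basis of $\mathcal H^*$. They satisfy (\ref{sepu}) by definition. They satisfy (\ref{sepT}) because the factor $q^{m|\bh|}$ absorbs the twist in (\ref{dual}).
\end{proof}

\textbf{Remark 2.} The choice of the first site is no restriction. Moving the diagonal twist through $\SL_n$ only inverts it and rescales $u_n$. Hence any site can be brought to the first position, and the theorem applies there if the resulting dual chain is regular.

\section{Form factors of local operators}

\subsection{Form factors of $\su_1^k$}

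Let $t(\lambda)$ be an eigenvalue of $\ST(\lambda)$ in the sector $m$. On the $a$-th string consider the Baxter equation and its transpose,
\begin{align}
t(\zeta)Q_a(\zeta)&=a(\zeta)Q_a(\zeta/q)+d(\zeta)Q_a(q\zeta),\label{Bax}\\
t(\zeta)\bar Q_a(\zeta)&=a(q\zeta)\bar Q_a(q\zeta)+d(\zeta/q)\bar Q_a(\zeta/q).\label{Baxbar}
\end{align}
Given solutions on all strings, define a vector $|t\rangle$ in the sector $m$ and a covector $\langle t|$ by
\begin{equation}\label{states}
\langle\bh;m|t\rangle=\prod_aQ_a(\zeta_a),\qquad
\langle t|=\sum_\bh\mathcal V(\bh)\prod_a\bar Q_a(\zeta_a)\,\langle\bh;m|,\qquad
\mathcal V(\bh)=\prod_{b<a}s(\zeta_a/\zeta_b).
\end{equation}

\begin{theorem}\label{thmFF}
Suppose that the dual chain is regular. The states (\ref{states}) span the right and left eigenspaces of $t$ in the sector $m$. Let $|t'\rangle$ be such a state in the sector $m'$, built from solutions $Q'_a$. Then for every integer $k$,
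\begin{equation}\label{FF}
\langle t|\su_1^k|t'\rangle=u_1^k\,\delta_{m,m'+k}\det_{[N]}\Phi^{(k)},\qquad
\Phi^{(k)}_{a,b}=\sum_{h\in\Z_p}q^{kh}\,\bar Q_a(q^h\eta_a)\,Q'_a(q^h\eta_a)\,(q^h\eta_a)^{2b-[N]-1}.
\end{equation}
The case $k=0$ is the scalar product.
\end{theorem}

\begin{proof}
In the sector $m$, the difference $\ST(\lambda)-t(\lambda)$ contains only the powers $[N]-1,[N]-3,\dots,1-[N]$. Interpolation gives
\begin{equation}\label{interp}
\langle\bh;m|\big(\ST(\lambda)-t(\lambda)\big)=\sum_aP_a(\lambda;\bh)\langle\bh;m|\big(\ST(\zeta_a)-t(\zeta_a)\big),\qquad
P_a(\lambda;\bh)=\prod_{b\ne a}\frac{s(\lambda/\zeta_b)}{s(\zeta_a/\zeta_b)} .
\end{equation}
For fixed $\bh$ the $P_a$ are linearly independent. By (\ref{sepT}), a vector of the sector is therefore an eigenvector for $t$ exactly when its wave function solves (\ref{Bax}) in each variable. The space of such functions is the tensor product of the solution spaces.

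Now write a covector as $\sum_\bh\mathcal V(\bh)\Psi(\bh)\langle\bh;m|$ and apply (\ref{interp}). The product $\mathcal V(\bh)P_a(\lambda;\bh)$ does not depend on $h_a$. After shifting $h_a$ in the sum, we see that the covector is an eigencovector exactly when $\Psi$ solves (\ref{Baxbar}) in each variable.

Finally, (\ref{sepu}) gives
\[
\langle t|\su_1^k|t'\rangle=u_1^k\,\delta_{m,m'+k}\sum_\bh\mathcal V(\bh)\prod_aq^{kh_a}\bar Q_a(\zeta_a)Q'_a(\zeta_a).
\]
Since $\mathcal V(\bh)=\det(\zeta_a^{2b-[N]-1})$, multilinearity in the rows yields (\ref{FF}).
\end{proof}

\textbf{Remark 3.} For a special chain, $\Phi^{(0)}$ is the scalar product matrix of \cite{GMN}, and $\eta_a^k\Phi^{(k)}_{a,b}$ is its entry $\Phi_{a,b+k/2}$. This is (\ref{intro}). The states (\ref{states}) are normalized through the basis of Theorem \ref{thmrec}, and not through the eigenbasis of $\SB$. For simple eigenvalues the normalization drops out of quantities such as $\langle t|\su_1^k|t'\rangle\langle t'|\su_1^{-k}|t\rangle/\langle t|t\rangle\langle t'|t'\rangle$.

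\subsection{The Q-operator}

To compute correlations between different sites, all form factors must refer to the same eigenvectors. We now achieve this for special chains, using the Q-operator of \cite{BS,NT}. We need its local relations with exact constants, so we derive them, by the triangularization method of \cite{PG}.

Let $l=(p-1)/2$ and $c_0=q^{l^2}/r$, so that $rc_0^2=1$. For $y^p=1$ write $y^{1/2}=y^{l+1}$, and define
\[
f_\nu(q^{\pm2j})=\prod_{i=1}^j(1+\nu q^{2i-1})\prod_{i=j+1}^l(\nu+q^{2i-1}),\qquad0\le j\le l .
\]
Label the basis of $\mathcal H$ by the eigenvalues $z_n$ of the $\su_n$, and set
\[
\SY(\lambda)|z_1',\dots,z_N'\rangle=\bigotimes_n\varphi_n(\lambda),\qquad
\varphi_n(\lambda)=f_{\lambda/\mu_{n,-}}(z'_{n+1}\su_n)\,f_{\lambda/\mu_{n,+}}(\sv_n^2)\,|z_n'\rangle .
\]
This is a polynomial in $\lambda$ of degree at most $(p-1)N$.

\begin{lemma}\label{lemY}
For a special chain,
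\begin{gather}
\ST(\lambda)\SY(\lambda)=a(\lambda)\SY(\lambda/q)+d(\lambda)\SY(q\lambda),\label{TY}\\
\SA(\lambda)\SY(\lambda)-\SB(\lambda)\SY(\lambda)\su_1=a(\lambda)\SY(\lambda/q),\label{AY}\\
(\SL_n)_{++}\SY(\mu)=(\SL_n(\mu))_{+-}\SY(\mu)\su_n\qquad\text{for }\mu=\mu_{n,\pm}.\label{LY}
\end{gather}
\end{lemma}

\begin{proof}
It is enough to work at generic $\lambda$. By definition $f_\nu(1/y)=f_\nu(y)$ and $(y+\nu)f_\nu(qy)=(1+\nu y)f_\nu(y/q)$. Moreover
\[
(1+q\nu)f_{q\nu}(qy)=c_0\,y^{-1/2}(1+q\nu y)f_\nu(y),
\]
because both sides obey the same recursion under $y\to q^2y$ and agree at $y=q^{-1}$. With $F=c_0y^{-1/2}f_{\nu/q}(y)/(1+\nu)$, this identity and its image under $y\to1/y$ give
\begin{equation}\label{fid}
f_\nu(qy)=(1+\nu y)F,\quad f_\nu(y/q)=(y+\nu)F,\quad(1+\nu y)(y+\nu)F=c_0(1+q\nu)y^{1/2}f_{q\nu}(y).
\end{equation}

Let $g_\rho(x)$, $x=z/z'$, be the wave function of $f_{\rho/q}(\sv^2)|z'\rangle$. On vectors $\psi(\sv)|z'\rangle$, multiplication by $x^{1/2}$ acts as $\psi(\sv)\mapsto\psi(r\sv)$, and the shift $x\to q^{\mp1}x$ acts as $\sv^{\pm1}$. Apply the first two identities of (\ref{fid}) with $(\nu,y)=(\rho,\sv^2)$, and then with $(\nu,y)=(\rho/q,q\sv^2)$. With $G=x^{-1/2}g_{q\rho}(x)/(c_0(\rho-1))$ we obtain
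\begin{equation}\label{gid}
g_\rho(qx)=(\rho-x)G,\quad g_\rho(x/q)=(\rho x-1)G,\quad(x-\rho)(\rho x-1)G=c_0^{-1}(1-\rho/q)x^{1/2}g_{\rho/q}(x).
\end{equation}

Fix $n$, drop it from the notation, and write $z'=z_n'$, $z''=z'_{n+1}$. The wave function of $\varphi$ is $f_\nu(y)g_\rho(x)$, with $y=zz''$, $\nu=\gamma\ell$ and $\rho=\ell/\gamma$. Hence
\[
\sv\varphi=(y+\nu)(\rho x-1)FG,\qquad \sv^{-1}\varphi=(1+\nu y)(\rho-x)FG .
\]
Let $S(z)=\left(\begin{smallmatrix}1&0\\-z&1\end{smallmatrix}\right)$ and $\hat\SL=S(z'')^{-1}\SL S(z')$. Substituting in (\ref{Lax}), and then using (\ref{fid}) and (\ref{gid}), we find $\hat\SL_{-+}\varphi=0$ and
\begin{align*}
\hat\SL_{++}\varphi&=\frac{z'(\nu^2-1)}{\ell}(x-\rho)(\rho x-1)FG=-\frac{(1-\nu)(1-\rho/q)}{\ell}\Big(\frac{z'}{z''}\Big)^{1/2}\varphi(\lambda/q),\\
\hat\SL_{--}\varphi&=\frac{\rho^2-1}{z'\ell}(1+\nu y)(y+\nu)FG=\frac{(1+q\nu)(1+\rho)}{\ell}\Big(\frac{z''}{z'}\Big)^{1/2}\varphi(q\lambda).
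\end{align*}
The scalar factors are the local factors of $a$ and $d$, and the square roots cancel around the chain. So $S(z_1')^{-1}\mathsf MS(z_1')$ acts triangularly on $\bigotimes_n\varphi_n$. Its trace gives (\ref{TY}) and its first diagonal entry gives (\ref{AY}). At $\lambda=\mu_{n,\pm}$ we get $\hat\SL_{++}\varphi=0$, which is (\ref{LY}).
\end{proof}

For the rest of this section the chain is special and regular, and the spectrum of $\ST$ is simple in each sector. This is the setting of \cite{GMN}, and it holds for almost all $\kappa_n,\xi_n$ \cite{NT,Nic}.

\begin{lemma}\label{lemQ}
For each eigenvalue $t$, the equation $t(\lambda)Q(\lambda)=a(\lambda)Q(\lambda/q)+d(\lambda)Q(q\lambda)$ has a unique monic polynomial solution $Q_t$ of degree at most $(p-1)N$. It has the following properties.
\begin{enumerate}
\item[(a)] $Q_t$ and $\bar Q_t(\lambda)=\lambda^NQ_t(-\lambda)$ restrict to non-zero solutions of (\ref{Bax}) and (\ref{Baxbar}) on each string.
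\item[(b)] $Q_t(\mu)Q_t(-\mu/q)\ne0$ for $\mu=\mu_{n,\pm}$. For odd $N$, $\deg Q_t=(p-1)N$.
\item[(c)] $\SY(\lambda)=\SQ(\lambda)\SY_0$, where $\SY_0$ is invertible and $\SQ(\lambda)$ acts on $|t\rangle$ as $Q_t(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, $\mathcal A+\mathcal B$ and $\mathcal A-\mathcal B$ have no common root. So $\mathcal B(\mu^p)\ne0$ and $(\mu/\mu')^p\ne-1$ for all $\mu,\mu'$ among the $\mu_{n,\pm}$.

Let $Q\neq0$ be a solution of degree at most $(p-1)N$. As $t$ is even, $\bar Q(\lambda)=\lambda^NQ(-\lambda)$ solves the transposed equation. Put
\begin{align*}
W&=d(\lambda)\bar Q(\lambda)Q(q\lambda)-a(q\lambda)\bar Q(q\lambda)Q(\lambda)\\
&=(q\lambda)^N\big[a(-q\lambda)Q(-\lambda)Q(q\lambda)-a(q\lambda)Q(-q\lambda)Q(\lambda)\big].
\end{align*}
The two equations give $W(\lambda)=W(\lambda/q)$. Thus $W$ is a polynomial in $\Lambda$, of degree at most $2N$ and of parity $(-1)^{N+1}$. It is non-zero, since otherwise the product over $\lambda\to q^j\lambda$ would give $\mathcal A+\mathcal B=\mathcal A-\mathcal B$.

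On a string the products of $a$ and of $d$ are equal. So there is a non-vanishing function $\chi$ on it with $\chi(q\zeta)d(\zeta)=\chi(\zeta)a(q\zeta)$, and $\chi\bar Q$ solves (\ref{Bax}). By Theorem \ref{thmFF} and the simplicity of the spectrum, the solution space of (\ref{Bax}) is one-dimensional. Hence $Q$ and $\chi\bar Q$ are linearly dependent on the string, which means $W(Z_a)=0$. By degree and parity,
\begin{equation}\label{W}
W=\text{const}\cdot\Lambda^N\mathcal B(\Lambda),\qquad\text{const}\ne0 .
\end{equation}
Putting $q\lambda=\mu$ gives the first claim of (b). Comparing degrees gives the second.

If $Q=P(\Lambda)Q_0$ with polynomials $P,Q_0$, then $Q_0$ is a solution and $W=P(\Lambda)P(-\Lambda)W_0$. By (\ref{W}) for $Q$ and $Q_0$, $P$ is constant. Taking $P=\Lambda\mp Z_a$ proves (a).

For two solutions, $C(\lambda)=Q_1(\lambda)Q_2(q\lambda)-Q_1(q\lambda)Q_2(\lambda)$ satisfies $d(\lambda)C(\lambda)=a(\lambda)C(\lambda/q)$. Taking the product over $\lambda\to q^j\lambda$ shows that $C=0$. So $Q_1/Q_2$ is a rational function of $\Lambda$, and it is constant by the previous paragraph. This proves uniqueness.

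Since $f_1$ is a non-zero constant, $\SY(\mu_{1,+})$ is a non-zero multiple of
\[
f^-_N(\su_N\su_1)\,f^+_N(\sv_N^2)\,f^-_{N-1}(\su_{N-1}\su_N)\cdots f^+_2(\sv_2^2)\,f^-_1(\su_1\su_2),\qquad f_n^\pm=f_{\mu_{1,+}/\mu_{n,\pm}} .
\]
Each factor is invertible, because $f_\nu$ has no zero when $\nu^p\ne-1$. By (\ref{TY}), each component of $\langle t|\SY(\lambda)$ is a polynomial solution, and they are not all zero. This gives the existence of $Q_t$. By uniqueness, $\langle t|\SY(\lambda)$ is $Q_t(\lambda)$ times a fixed covector, and (c) follows.
\end{proof}

\subsection{Form factors at an arbitrary site}

Oota's second operator is
\[
\alpha_{0,n}=(\SL_n)_{++}^{-1}\,(\SL_n(\mu_{n,-}))_{+-}=\frac{q^{-1}\sv_n^2+q\gamma_n^2}{\gamma_n^2\sv_n^2+1}\,\su_n^{-1}.
\]
It is well defined and invertible, as $\gamma_n^{2p}=(\mu_{n,+}/\mu_{n,-})^p\ne-1$. For odd $N$ we also define
\[
\SV_n=\sv_n\sv_{n+1}^{-1}\sv_{n+2}\cdots\sv_{n+N-1},\qquad\text{so that}\qquad\SV_n\SV_{n+1}=\sv_n^2 .
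\]
Thus $\SV_n$ is the exponential of the mid-point field, whose average over the two sides of the site $n$ is $\phi_n$. It is a variable of Hirota type \cite{FV}, and it is not supported on a single site.

Let $\langle t|$ and $|t\rangle$ be the states (\ref{states}) built from $\bar Q_t$ and $Q_t$. Put
\begin{gather*}
D_k(t,t')=\delta_{m,m'+k}\det_{[N]}\Big(\sum_{h\in\Z_p}q^{kh}\,Q_t(-q^h\eta_a)\,Q_{t'}(q^h\eta_a)\,(q^h\eta_a)^{2b-1+\mathtt e_N}\Big),\\
G_n(t)=\frac1{Q_t(\mu_{1,+})}\prod_{j=1}^{n-1}\frac{Q_t(\mu_{j,+})}{Q_t(-\mu_{j,-}/q)},\qquad\varepsilon_n=(-1)^{n-1}.
\end{gather*}

\begin{theorem}\label{thmsite}
We have $\langle t|t'\rangle=D_0(t,t')$. For $1\le n\le N$ and every integer $k$,
\begin{align}
\langle t|\su_n^k|t'\rangle&=\frac{G_n(t)\,Q_t(\mu_{n,+})}{G_n(t')\,Q_{t'}(\mu_{n,+})}\;D_{\varepsilon_nk}(t,t'),\\
\langle t|\alpha_{0,n}^{-k}|t'\rangle&=\frac{G_n(t)\,Q_t(\mu_{n,-})}{G_n(t')\,Q_{t'}(\mu_{n,-})}\;D_{\varepsilon_nk}(t,t'),\\
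\langle t|\SV_n^{-k}|t'\rangle&=\frac{G_n(t)}{G_n(t')}\;D_{\varepsilon_nk}(t,t')\qquad(N\text{ odd}).
\end{align}
\end{theorem}

\begin{proof}
Put $\SU_n=\SY_0\su_n\SY_0^{-1}$. We have $(\SL_n)_{++}=(\SL_n(\mu_{n,+}))_{+-}\su_n$, and this operator is invertible. So (\ref{LY}) and Lemma \ref{lemQ} give
\begin{equation}\label{conj}
\su_n=\SQ(\mu_{n,+})\SU_n\SQ(\mu_{n,+})^{-1},\qquad\alpha_{0,n}^{-1}=\SQ(\mu_{n,-})\SU_n\SQ(\mu_{n,-})^{-1}.
\end{equation}
The function $f_{-1/q}(y)$ vanishes unless $y=1$. At $\lambda=-\mu_{n,-}/q$ we therefore have $\su_n\SY=\SY\su_{n+1}^{-1}$, that is,
\[
\su_n=\SQ(-\mu_{n,-}/q)\,\SU_{n+1}^{-1}\,\SQ(-\mu_{n,-}/q)^{-1}.
\]
By induction on $n$, $\SU_n=\mathsf G_n\su_1^{\varepsilon_n}\mathsf G_n^{-1}$, where $\mathsf G_n$ acts on $|t\rangle$ as $G_n(t)$.

For odd $N$, the leading coefficient of $\SY(\lambda)$ is $\SY_0$, by Lemma \ref{lemQ}(b). The coefficient of $\lambda^{pN}$ in (\ref{AY}) gives $\SV_1\SY_0\su_1=\SY_0$. The definition of $\SY$ is cyclically symmetric, so $\SV_n^{-1}=\SU_n$ for all $n$.

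Each of the three operators is thus conjugate to $\su_1^{\varepsilon_n}$ by an operator that is diagonal on the eigenstates. Raise these relations to the power $k$ and apply Theorem \ref{thmFF}.
\end{proof}

\textbf{Remark 4.} Insert $\sum_t|t\rangle\langle t|/D_0(t,t)$ between the factors of a product of such powers. Every multi-point function of these operators then becomes a sum over intermediate states, with one determinant for each operator and each norm.

\section{The on-site exponential of the field}

We now show that Theorem \ref{thmrec} has no analogue for $\sv_n$ on odd chains, whatever separate variables are used. Let $N$ be odd. We call a basis $\langle\bh|$, $\bh\in\Z_p^N$, of $\mathcal H^*$ \emph{separate} if
\[
\langle\bh|\ST(\zeta_a)=a_a(h_a)\langle\bh-\be_a|+d_a(h_a)\langle\bh+\be_a|,\qquad\zeta_a=q^{h_a}\eta_a,
\]
for some non-zero $\eta_a$ with distinct $2p$-th powers and some non-zero coefficients $a_a,d_a$. The basis need not come from a monodromy matrix.

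\begin{theorem}\label{thmno}
For any chain of odd length $N\ge3$, the operator $\sv_n$ is not diagonal in any separate basis.
\end{theorem}

\begin{proof}
By the relabelling of Remark 2 we may take $n=1$. Let $\SA',\SD'$ be the diagonal entries of $\SL_N\cdots\SL_2$. Then $\ST=\SE+\ST_0+\SF$, where $\ST_0$ commutes with $\sv_1$ and
\[
\SE(\lambda)=\kappa\tau\SA'(\lambda)(\SL_1)_{++},\qquad\SF(\lambda)=\kappa\tau^{-1}\SD'(\lambda)(\SL_1)_{--}.
\]
We have $\SE\sv_1=q\sv_1\SE$ and $\SF\sv_1=q^{-1}\sv_1\SF$. Denote by $\SE_\pm,\SF_\pm$ the coefficients of $\lambda^{\pm(N-1)}$. Put $\Theta'=\sv_2^{-1}\sv_3\cdots\sv_N$ and $\psi=\kappa^2(\SL_1)_{++}(\SL_1)_{--}$, which is a non-zero function of $\sv_1$. From (\ref{Lax}),
\begin{equation}\label{EF}
\SE_+\SF_+=\text{const}\cdot\psi,\qquad\SE_+\SF_-=\psi\,\Theta'^2,\qquad\SE_-\SF_+=\psi\,\Theta'^{-2}.
\end{equation}

Suppose that $\langle\bh|\sv_1=v_1q^{g(\bh)}\langle\bh|$ in a separate basis. By interpolation, the only non-zero matrix elements of $\ST(\lambda)$ are the steps $\bh\to\bh\pm\be_a$. Such a step has weight $P_a(\lambda;\bh)$ times a non-zero function of $h_a$. The operator $\SE$ collects the steps on which $g$ increases by one modulo $p$, and $\SF$ those on which it decreases by one.

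We claim that no $\SE$-step followed by an $\SF$-step joins two distinct points $\bh$ and $\bh'$. If there were exactly one such path, the corresponding entry of $\SE_+\SF_+$ would be non-zero. There can be two only when $\bh'=\bh+\epsilon\be_a+\epsilon'\be_b$ with $a\ne b$. With $z=\zeta_a/\zeta_b$, their contributions to $\SE_+\SF_+$ are a common non-zero factor times
\[
\frac{q^{-\epsilon}}{s(q^\epsilon z)}\qquad\text{and}\qquad\frac{q^{-\epsilon'}}{s(q^{-\epsilon'}z)} .
\]
The numerator of the sum is $q^{-\epsilon}(q+q^{-1})s(z)$ if $\epsilon'=\epsilon$, and $(q+q^{-1})s(q^\epsilon z)$ if $\epsilon'=-\epsilon$. It is non-zero in both cases. But $\SE_+\SF_+$ is diagonal by (\ref{EF}), so the claim follows.

Hence $\SE(\lambda)\SF(\mu)$ is diagonal. A step in the direction $a$ followed by its reverse contributes a multiple of $\prod_{b\ne a}s(\lambda/\zeta_b)s(\mu/\zeta_b)$, which is symmetric in $\lambda$ and $\mu$. Therefore $\SE_+\SF_-=\SE_-\SF_+$. As $\psi$ and $\Theta'$ act on different sites, (\ref{EF}) forces $\Theta'^4=1$. This is impossible, because $\Theta'^4$ has $p$ distinct eigenvalues.
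\end{proof}

\section{Conclusion and outlook}

\subsection{Results}

The exponential of the momentum is a product of separate variables, provided these are taken from the dual chain. All its powers then have form factors given by one determinant of size $[N]$, with entries as simple as those of the scalar product. In special chains with simple spectrum, the same $p$ determinants serve for $\su_n^k$, $\alpha_{0,n}^k$ and, for odd $N$, $\SV_n^k$, at every site. The prefactors are explicit ratios of values of $Q_t$ and $Q_{t'}$.

\subsection{Comparison with previous results}

Theorem \ref{thmFF} extends Proposition 6.1 of \cite{GMN} from $k=1$ to all $k$, and it removes the modified column. In Theorem \ref{thmsite} explicit factors replace the shift operator eigenvalues, which are left undetermined in \cite{GMN} and are expressed in \cite{GMN2} through chiral Potts transfer matrices. The operator $\SV_1$ is already a monomial in Sklyanin's variables, so its determinant taken alone follows from the scalar product formula of \cite{GMN}. The point of Theorem \ref{thmsite} is that it relates $\SV_1$ to the one-site operators.

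For even $N$, our general chain is the inhomogeneous Bazhanov--Stroganov chain \cite{BS} in another gauge, and $\su_n^{\pm1}$ is the chiral Potts spin. Theorem \ref{thmFF} therefore gives one determinant for each power of the spin, in place of the sums of determinants of \cite{GMN2} and the multiple sums of \cite{GIPST}. In the superintegrable case, which is not generic, factorized spin matrix elements are known in the Onsager sectors \cite{IPSTG}.

Several ingredients are not new. The duality of the $\tau_2$-model, with its exchange of charge and boundary condition, is described in \cite{Roan}. Overlaps of differently twisted eigenstates are computed as SOV determinants in \cite{GLR}. The wish to write local exponentials as products of separate variables goes back to \cite{BBS,Bab}. For the Bose gas, determinants for all powers of the field were found by another method in \cite{PC}.

\subsection{Outlook}

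We have not obtained a one-determinant formula for $\sv_n^k$. Theorem \ref{thmno} shows that on odd chains it cannot come from a separate basis that diagonalizes $\sv_n$. It does not exclude a formula of another kind, and it does not cover even chains. On odd chains $\sv_n^{2k}=\SV_n^k\SV_{n+1}^k$, and these operators exhaust the powers of $\sv_n$. What remains is thus a nearest-neighbour two-point function of operators whose form factors are given by Theorem \ref{thmsite}.

\end{document}
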